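\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Jac}{\operatorname{Jac}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{A Weyl law for the sinh-Gordon equation and hyperelliptic covers of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\head{1.1.}
Finite-gap integration attaches to a hyperelliptic curve a torus of quasi-periodic solutions of the \textit{Korteweg-de Vries}, \textit{nonlinear Schr\"odinger}, \textit{Toda} or \textit{sine-Gordon} equation. Prescribing the periods of these solutions imposes transcendental conditions on the curve. One wants to know whether they can be met in every genus, and by how many curves. Given a lattice $L\subset\C$, with quotient $X=\C/L$, the problem comes in two classical forms.

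\medskip
The \textbf{elliptic case}: $L$-periodicity in one complex variable.

\medskip
Following Krichever \cite{K}, Treibich and Verdier \cite{T-V} identified the relevant KdV curves with the \textit{hyperelliptic tangential covers} of $X$. Treibich \cite{T} treats the higher KdV flows and the three other equations in the same spirit. He bounds the genus in terms of the degree, and constructs covers of arbitrarily high genus over any given $X$. This is possible because the period conditions become algebraic.

\medskip
The \textbf{Euclidean case}: smooth real solutions, on the flat torus $X$, of
\begin{equation}\tag{ShG}
\Delta u+\sinh u=0 .
\end{equation}

This real form of the sine-Gordon equation is the Gauss equation of constant mean curvature tori \cite{W}. Every solution has a hyperelliptic \textit{spectral curve} of finite genus $g$, and each such curve carries a $g$-dimensional torus of solutions (\cite{P-S}, \cite{H}, \cite{B}). Here the period conditions remain transcendental. Curves satisfying them exist in every genus (\cite{E-K-T}, \cite{J}) and are dense \cite{C-S.1}, but in these results the lattice comes out of the construction and is not prescribed. The energy grows at least quadratically with the genus \cite{F-L-P-P}. Deformations and invariants of the curves have recently been studied in \cite{H-O-S} and \cite{O}. We know of no earlier result that produces curves of every genus on a given torus, or that counts them.

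We answer both questions in the Euclidean case, for every lattice and every genus. The \textit{energy} $E(u)=\int_X\cosh u$ depends only on the spectral curve. Let $N_g(X,A)$ be the number of connected components of the set of genus-$g$ spectral curves of solutions on $X$ with energy at most $A$.

\head{Main Theorem.}
\textit{For every flat torus $X$ and every $g\geq1$, as $A\to\infty$,}
\[
N_g(X,A)\sim\frac{(A/16)^g}{(g!)^2}\quad(g\ \textit{even}),\qquad
N_g(X,A)\sim\frac{\pi}{2\log A}\cdot\frac{(A/16)^g}{(g!)^2}\quad(g\ \textit{odd}).
\]
\textit{All but a vanishing proportion of these components are single curves.}

\medskip
The leading term depends neither on the shape nor on the size of $X$. The proof links the two cases above. One half of a spectral curve is a tangential cover of $X$ with a hole, and at high energy the hole is almost always small.

Several ingredients have earlier sources. The harmonic function $H$ of \textbf{2.3} appears in \cite{C-S.2}. Differentials with real periods were used to describe tangential covers in \cite{G-K}, and the density of elliptic solitons is proved in \cite{C-P-P}. A degeneration of sinh-Gordon spectral data to KdV data is studied in \cite{C-K-S}. Our lattice point count is modelled on that of torus covers (\cite{E-O}, and \cite{M-S} for the role of flat cylinders). For o-minimality in lattice point counting, see \cite{B-W}.

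\head{1.2.} The article is organized as follows.

\begin{enumerate}
\item In section \textbf{2} we show that a curve is spectral for $X$ exactly when the Bergman kernel of its half has all its periods in a fixed multiple of $L$. The energy is then proportional to the value of this kernel at the marked point (\textbf{2.5}).
\item Section \textbf{3} gives estimates for the kernel which are uniform over the whole moduli space.
\item In section \textbf{4} we deduce that the spectral curves close to a degenerate one form a small proportion of the total (\textbf{4.3}).
\item In section \textbf{5} we show that the other ones, suitably rescaled, converge to closed hyperelliptic curves of genus $\lfloor g/2\rfloor$. For odd $g$ a long cylinder survives in the limit, and it accounts for the logarithm.
\item In section \textbf{6} we compute the limiting volume as a Monge--Amp\`ere mass and prove the Main Theorem (\textbf{6.3}). We also show that almost every spectral curve comes from a hyperelliptic tangential cover of the same torus (\textbf{6.4}).
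\end{enumerate}

\section{Spectral curves as tangential covers with a hole}

\head{2.1.}
Let $|X|$ be the area of $X$ and put $\Lambda:=\frac{4\pi}{|X|}L$. Equation (ShG) is the compatibility condition, for all $\lambda\in\C^*$, of
\[
\psi_z=\frac14\begin{pmatrix}-u_z&\lambda e^{u/2}\\ e^{-u/2}&u_z\end{pmatrix}\psi,\qquad
\psi_{\bar z}=\frac14\begin{pmatrix}u_{\bar z}&-e^{-u/2}\\ -\lambda^{-1}e^{u/2}&-u_{\bar z}\end{pmatrix}\psi .
\]
Let $\mathcal C_g$ be the space of sets $\ba=\{a_1,\dots,a_g\}$ of $g$ distinct points with $|a_i|>1$. To $\ba$ we attach the genus-$g$ curve
\[
\Gamma_\ba:\quad y^2=\lambda\prod_i(\lambda-a_i)(1-\bar a_i\lambda).
\]
Let $p,p'$ be its points over $\infty,0$, and $w=\lambda^{-1/2}$ a local parameter at $p$. The curve is the double of the bordered surface $\Sigma$ lying over $\{|\lambda|\geq1\}$. A function or a form is \textit{odd} if the hyperelliptic involution changes its sign. We use the following classical result.

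\head{Theorem 2.2.} (\cite{P-S}, \cite{H}, \cite{B})
\begin{enumerate}
\item \textit{For every solution $u$ on $X$ there are unique $g\geq0$ and $\ba\in\mathcal C_g$ such that the common eigenlines of the holonomies along $\omega\in L$ are parametrized by $\Gamma_\ba$. The eigenvalues $\mu_\omega$ are nowhere zero holomorphic functions on $\Gamma_\ba\setminus\{p,p'\}$. They have modulus $1$ on $\partial\Sigma$, the form $d\log\mu_\omega$ is odd, and $\log\mu_\omega-\omega/4w$ is holomorphic at $p$.}
\item \textit{Conversely, if such functions exist on $\Gamma_\ba$ for all $\omega\in L$, then $\ba$ arises in this way from a real $g$-dimensional torus of solutions on $X$.}
\end{enumerate}

We then call $\ba$, or $\Gamma_\ba$, a \textit{spectral curve} for $X$. It is smooth by definition: a solution with a singular spectral curve, in the sense of \cite{H}, is attached here to the normalization. From now on $g\geq1$ is fixed and $h:=\lfloor g/2\rfloor$.

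\head{Definition 2.3.}
\textit{For any $\ba\in\mathcal C_g$, let $H$ be the unique complex harmonic function on $\Sigma\setminus\{p\}$ which vanishes on $\partial\Sigma$ and such that $H-1/w$ is harmonic at $p$. Put}
\[
\theta:=-\partial\bar H,\qquad \kappa:=\frac{\theta}{dw}(p),\qquad P(\gamma):=\int_\gamma\theta\quad\big(\gamma\in H_1(\Sigma,\Z)\big).
\]

By uniqueness $H$ is odd. The form $\theta$ is holomorphic on $\Sigma$. By reflection it extends to $\Gamma_\ba$, as a polynomial of degree at most $g$ times $d\lambda/\lambda y$. We write $\langle\phi,\phi'\rangle=\frac i2\int\phi\wedge\bar\phi'$.

\head{Lemma 2.4.}
\textit{Every holomorphic form $\phi$ on $\Sigma$ satisfies $\langle\phi,\theta\rangle=\pi\frac{\phi}{dw}(p)$. In particular $\|\theta\|^2=\pi\kappa$, and $0<\kappa\leq\max|a_i|$.}

\head{Proof.}
We have $\phi\wedge\bar\theta=-\phi\wedge dH=d(H\phi)$, and Stokes' formula gives the first claim. Taking $\phi=\lambda^{g-1}d\lambda/y$ shows that $\theta\neq0$. On the disc $|w|^2<1/\max|a_i|$, the mean value inequality gives $\pi\kappa\geq\pi\kappa^2/\max|a_i|$. $\blacksquare$

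\head{Proposition 2.5.}
\textit{The set $\ba$ is a spectral curve for $X$ if and only if all the periods $P(\gamma)$ lie in $\Lambda$. The corresponding solutions have energy $|X|\,\kappa$.}

\head{Proof.}
Since $H$ is single valued, $\int_\gamma\partial H=\overline{P(\gamma)}$. Hence the form $2\partial\Re(\omega H)=\omega\,\partial H-\bar\omega\,\theta$ has period $2i\Im\big(\omega\overline{P(\gamma)}\big)$. Equivalently,
\begin{equation}\label{flux}
\int_\gamma *\,d\Re(\omega H)=2\Im\big(\omega\overline{P(\gamma)}\big).
\end{equation}
If $\mu_\omega$ exists, then $4\log|\mu_\omega|=\Re(\omega H)$ by the maximum principle, so $4\,d\log\mu_\omega=\omega\,\partial H-\bar\omega\,\theta$. Conversely, if the periods of this form lie in $8\pi i\Z$, the same formulas define $\mu_\omega$ on $\Sigma\setminus\{p\}$, and it extends by reflection. The condition is therefore that $\Im\big(\omega\overline{P(\gamma)}\big)\in4\pi\Z$ for all $\omega\in L$, that is, $P(\gamma)\in\Lambda$.

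For the energy we use the usual expansion of the eigenfunction at $p$, in which $\psi_2/\psi_1=we^{-u/2}+O(w^2)$. The coefficient of $w$ in $4\,d\log\psi_1$ is then a closed form $\alpha\,dz-e^{-u}d\bar z$ on $X$. Its period along $\omega$ is $\omega$ times the mean of $\alpha$, minus $\bar\omega$ times the mean of $e^{-u}$. So $\kappa$ is the mean of $e^{-u}$. This is also the mean of $\cosh u$, because $\int_X\sinh u=0$. $\blacksquare$

\head{2.6.}
Let $\xi$ be an effective divisor of odd degree in $\C$. Let $Y_\xi$ be the closed double cover branched at $\infty$ and at the points of odd multiplicity of $\xi$. It carries a unique odd harmonic function $H_\xi$ whose only singularity is $1/w$ at $p$. Put $\theta_\xi=-\partial\bar H_\xi$ and $K(\xi)=\frac{\theta_\xi}{dw}(p)$. The proof of \textbf{2.4} gives the same reproducing property, as well as
\begin{equation}\label{K}
\|\theta_\xi\|^2=\pi K(\xi),\qquad K(\xi)=\pi\sup_{\|\phi\|\leq 1}\Big|\frac{\phi}{dw}(p)\Big|^2\leq\max|\xi_i| .
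\end{equation}
Thus $K(\xi)=0$ exactly when $Y_\xi$ is rational. The function $K$ is invariant under translations, and $K(t\xi)=|t|K(\xi)$.

Suppose that $K(\xi)>0$ and that the periods of $\theta_\xi$ lie in $\Lambda$. Then $\varpi=\frac{|X|}{4\pi}\int_p\theta_\xi$ is a cover $Y_\xi\to X$ of degree $|X|K(\xi)/16\pi$. The tangent line to $\varpi^*(X)$ in the Jacobian is spanned by the functional $\phi\mapsto\langle\phi,\varpi^*dz\rangle$, which is a multiple of evaluation at $p$. So $\varpi$ is a \textit{hyperelliptic tangential cover}, or $1$-\textit{osculating cover} in the terminology of \cite{T}. Proposition \textbf{2.5} imposes the same condition on the bordered surface $\Sigma$.

\head{2.7.}
Put $\hat\ba=\ba\cup\{0\}$ if $g$ is even, and $\hat\ba=\ba$ if $g$ is odd. Then $\Sigma$ is the part over $\{|\lambda|\geq1\}$ of the genus-$h$ curve $Y_{\hat\ba}$. For even $g$ the two surfaces have the same first homology, and we put $\gamma_0=0$. For odd $g$ the kernel of $H_1(\Sigma)\to H_1(Y_{\hat\ba})$ is generated by a boundary circle $\gamma_0$. We write $P_0=P(\gamma_0)$.

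Let $\beta_i$ be the loop lying over the radial segment that goes outwards from $a_i$ to the next branch point, possibly $\infty$. The surface $\Sigma$ retracts onto the union of these loops, so they form a basis of $H_1(\Sigma,\Z)$. We choose the numbering and all signs semialgebraically in $\ba$, and put
\[
\bP(\ba):=\big(P(\beta_i)\big)_i\in\C^g.
\]

A class is \textit{simple} if it is a closed lift of a round circle, or the loop over a broken line of at most five segments joining two of the $a_i$. These loops form a semialgebraic family. Hence their coordinates in the basis $(\beta_i)$, and their intersection numbers with the $\beta_i$, take finitely many values.

A class is \textit{essential} if its image in $H_1(Y_{\hat\ba},\Z/2)$ is nonzero. Recall that this is the group of even subsets of $\hat\ba$. The lift of a circle corresponds to the subset it surrounds, and a broken line to its two ends.

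\head{Lemma 2.8.}
\textit{The functions $\kappa$ and $\bP$ are definable in the o-minimal structure $\mathbb R_{\mathrm{an,exp}}$. For locally constant choices of cycles and signs they are real analytic. The number of connected components of $\{\ba:\bP(\ba)=v,\ \kappa\leq T\}$ is bounded independently of $v$ and $T$.}

\head{Proof.}
The form $\omega\,\partial H-\bar\omega\,\theta$ is the unique differential on $\Gamma_\ba$ with imaginary periods and with given principal parts at $p,p'$. Its coefficients solve a nonsingular real linear system. The entries of this system are semialgebraic functions of $\ba$, or integrals of semialgebraic functions over semialgebraic paths. By \cite[Theorem 1.3]{C-M}, such integrals are polynomials in globally subanalytic functions and their logarithms. They are therefore definable in $\mathbb R_{\mathrm{an,exp}}$, which is o-minimal \cite{D-M}. Analyticity follows from that of the periods. The last claim is the uniform finiteness theorem for definable families \cite[Ch.~3]{D}. $\blacksquare$

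\section{Uniform estimates for the Bergman kernel}

\head{3.1.}
In sections \textbf{3} and \textbf{4}, $C$ and $c$ denote positive constants depending only on $g$ and $L$. For a plane set $\Omega$, we let $\|\theta\|_\Omega$ and $\D(v;\Omega)$ denote the norm of $\theta$ and the Dirichlet integral of $v$ on the part of $\Sigma$ over $\Omega$.

An \textit{annulus} is a set $\{r<|\lambda-o|<r'\}$ contained in $\{|\lambda|>1\}\setminus\ba$. Its \textit{length} is $\ell=\log(r'/r)$. It is \textit{split} if its preimage is disconnected. If $\gamma$ is a lift of the core of a split annulus, the constant Fourier mode of $\theta$ contributes $\ell|P(\gamma)|^2/\pi$ to $\|\theta\|^2$. Hence
\begin{equation}\label{neck}
\ell\,|P(\gamma)|^2\leq\pi^2\kappa .
\end{equation}
We use the coordinate $\zeta=s+i\varphi=\log(\lambda-o)$, and $\oint$ denotes the integral in $\varphi$ over the whole preimage of a circle. All Fourier frequencies there lie in $\frac12\Z$.

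\head{Lemma 3.2.}
\textit{For all $r\geq1$ we have $\D(H;|\lambda|\leq r)\leq C(\kappa+r)$.}

\head{Proof.}
Take $o=0$, and put $I(s)=\|\partial H\|^2_{|\lambda|\leq e^s}$ and $b(s)=\oint|H_{\bar\zeta}|^2$. Then $I'=\oint|H_\zeta|^2$ and $\int_0^\infty b=\pi\kappa$. We integrate the Jacobian of $H$ by Stokes' formula, and use $k\leq2k^2$ for $k\in\frac12\Z$:
\[
I(s)-\int_0^sb=\tfrac12\oint\Im(\bar HH_\varphi)\leq\oint|H_\varphi|^2\leq\big(\sqrt{I'}+\sqrt b\,\big)^2 .
\]
So $\sqrt I\leq\sqrt{I'}+m$, where $m=\sqrt b+\sqrt{\pi\kappa}$. This implies $I'\geq I-2m\sqrt I$, that is,
\[
\big(e^{-s/2}\sqrt I\,\big)'\geq-e^{-s/2}m .
\]
The singularity of $H$ at $p$ gives $e^{-s}I(s)\to\pi$. Integrating from $s$ to $\infty$, we obtain $\sqrt{I(s)}\leq\sqrt\pi\,(e^{s/2}+3\sqrt\kappa)$. $\blacksquare$

\head{Lemma 3.3.}
\textit{Let $\{r<|\lambda-o|<r'\}$ be an annulus. Let $v$ be an odd harmonic function over $\{|\lambda-o|<r'\}$ which vanishes on $\partial\Sigma$. If the annulus is split, assume that $v$ has zero flux through the lifts of its core. Then, for $r\leq t\leq r'$,}
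\[
\D(v;|\lambda-o|<t)\leq\frac t{r'}\,\D(v;|\lambda-o|<r').
\]

\head{Proof.}
For $t=e^s$ the left side is $I(s)=\Re\oint\bar vv_s$. The constant Fourier modes do not contribute, and the other ones have frequency at least $\frac12$ in absolute value. Hence $I\leq2\|v_\varphi\|\,\|v_s\|\leq I'$. $\blacksquare$

\medskip
For a split annulus with a chosen lift $\gamma$ of its core, let $\sigma$ be the odd form equal to $d\log|\lambda-o|$ on the sheet containing $\gamma$, and to zero away from the annulus. For a plane set $J$, let $J^*$ be the union of the discs with centre $\lambda\in J$ and radius $\frac12\operatorname{dist}(\lambda,\ba)$.

\head{Lemma 3.4.}
\textit{For every $\ba$ there are at most $C$ disjoint split annuli $R_\nu$, called the cylinders, with lengths $\ell_\nu\geq1$ and periods $P_\nu=P(\gamma_\nu)\neq0$, such that:}
\begin{enumerate}
\item \textit{a circle of radius $t$ of $R_\nu$ is at distance at least $t/2$ from $\ba\cup\{0\}$;}
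\item \textit{for every segment or half-line $J\subset\{|\lambda|\geq1\}$,}
\[
\int_J\Big|\theta-\sum_\nu\frac{P_\nu}{2\pi i}\,\sigma_\nu\Big|\leq C\|\theta\|_{J^*},
\]
\textit{and $|P_\nu|\leq C\|\theta\|_{J^*}$ whenever $R_\nu$ meets $J$.}
\end{enumerate}

\head{Proof.}
Write $\theta=f\,d\lambda$, so that $f^2$ is a rational function of bounded degree. Let $Z$ consist of its zeros, of $0$, and of the points $a_i$ and $1/\bar a_i$. Put $\delta(\lambda)=\operatorname{dist}(\lambda,Z)$. On the disc with centre $\lambda$ and radius $\delta/2$, the function $|f|$ varies by a bounded factor. If $|\lambda|\geq1$, at least half of this disc lies outside the unit circle. Therefore
\[
M:=\sup_J\delta|f|\leq C\|\theta\|_{J^*}.
\]

We use the usual thick-thin decomposition of $\C\setminus Z$. It provides at most $C$ disjoint rings $\{r<|\lambda-o|<r'\}$, with $o\in Z$ and $0\leq r<r'\leq\infty$, such that $\{r/8<|\lambda-o|<8r'\}$ misses $Z$. Outside these rings, $\delta$ is comparable to one of the mutual distances in $Z$. There $\int_J|d\lambda|/\delta\leq C$, so this part of $J$ contributes at most $CM$. The same holds for any ring of bounded length, and we discard the short rings. On a remaining ring,
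\[
\theta=\alpha\,(\lambda-o)^m(1+\varepsilon)\frac{d\lambda}{\lambda-o},\qquad m\in\tfrac12\Z,\qquad
|\varepsilon|\leq C\Big(\frac r{|\lambda-o|}+\frac{|\lambda-o|}{r'}\Big),
\]
and $|1+\varepsilon|\geq c$.

If $m\neq0$, summing a geometric series over dyadic rings gives a contribution of at most $CM$. If $m=0$, the ring splits. Its period is $P=2\pi i\alpha(1+O(r/r'))$, which is nonzero, and $\delta|f|$ is comparable to $|P|$ on the ring. The form $\theta-\frac P{2\pi i}d\log|\lambda-o|$ has length at most $C|P|$ along any segment in the ring.

It remains to deal with rings with $m=0$ that meet the unit circle. In such a ring, the circles meeting the unit circle fill a ring of bounded length. Otherwise the core would be homotopic to a circle orthogonal to the unit circle. Its lift is symmetric under the reflection of $\Gamma_\ba$, and this reflection changes the sign of $H$. All the fluxes \eqref{flux} through it would vanish, contradicting $P\neq0$. We discard these circles and those inside the unit disc. The remaining rings with $m=0$ and length at least $1$ are the cylinders. $\blacksquare$

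\medskip
From now on $T\geq3$ is an upper bound for $\kappa$, and $\tau:=\log T$.

\head{Lemma 3.5.}
\textit{Let $g$ be odd and $\kappa\leq T$.}
\begin{enumerate}
\item \textit{For every $\omega\in\C$ we have $|\Im(\omega\bar P_0)|^2\leq C\,\D\big(\Re(\omega H);|\lambda|\leq2\big)$. In particular $|P_0|\leq C\sqrt T$.}
\item \textit{A cylinder surrounding the unit disc has outer radius at most $CT\tau$.}
\end{enumerate}

\head{Proof.}
(1) Put $v=\Re(\omega H)$. Then $|v|$ descends to a subharmonic function of $\lambda$, which vanishes on the unit circle. So $\oint|v|$ is a convex function of $s=\log|\lambda|$, equal to zero at $s=0$. Its derivative at $0$ dominates the flux of $v$ through $\gamma_0$. Its value at $s=\log2$ is at most $C\,\D(v;|\lambda|\leq2)^{1/2}$. We conclude by \eqref{flux} and \textbf{3.2}.

(2) Integrate $H_s$ from the boundary, applying \textbf{3.2} on $[0,\tau]$ and on each later unit interval. This gives $\oint|H|^2\leq C(T\tau+e^s)$. As $|H|^2$ is subharmonic,
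\[
|H|^2\leq C(T\tau+|\lambda|).
\]
The function $F=H^2$ descends to the plane. It satisfies $F=\lambda+O(1)$ at infinity and $|F_{\bar\lambda}|=2|Hf|$. For $r\geq T\tau$, Green's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{coef}
\Big|1-\frac1{2\pi i}\int_{|\lambda|=r}\frac{F\,d\lambda}{\lambda^2}\Big|\leq C\sqrt{T/r}.
\end{equation}

Suppose we had a sequence of such cylinders, with outer radii $r$ satisfying $r/T\tau\to\infty$. The harmonic functions $r^{-1/2}H(r\lambda)$ are locally bounded, and their $\bar\partial$-derivatives tend to $0$ in $L^2$. Along a subsequence, $r^{-1}F(r\lambda)$ therefore converges outside a finite set to a holomorphic function bounded by $C|\lambda|$. By \eqref{coef} this limit is $\lambda$. So $H$ changes sign along the outer circle of the cylinder, which is impossible for a split annulus. $\blacksquare$

\section{Degenerate spectral curves are rare}

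Let $\ell^*$ be the total length of the cylinders that surround both the unit disc and some $a_i$.

\head{Lemma 4.1.}
\textit{Fix $D\geq1$ and a value of $P_0$. Consider the spectral curves with this $P_0$, with $\kappa\leq T$ and with $\ell^*|P_0|\leq D\sqrt T$.}
\begin{enumerate}
\item \textit{They give at most $CD^{2g}T^{2h}$ vectors $\bP$.}
\item \textit{Let $B\subset\Lambda$ be a set of points of modulus $O(\sqrt T)$. The curves having an essential simple class $\gamma$ with $P(\gamma)\in B$ give at most $CD^{2g}T^{2h}(\#B/T)^c$ vectors $\bP$.}
\end{enumerate}

\head{Proof.}
By \textbf{2.7} we may fix the coordinates and the intersection numbers of $\gamma_0$, of $\gamma$ and of the $\gamma_\nu$. The form $\sigma_\nu$ is closed, with period vector $\ell_\nu m_\nu$, where $m_\nu=\pm2(\gamma_\nu\cdot\beta_i)_i$. This vector vanishes if $\gamma_\nu$ is not essential, since then $\gamma_\nu=\pm\gamma_0$.

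Group the essential cylinders according to the subset $S\subset\hat\ba$ that they surround. Let $\gamma_S,P_S,m_S$ refer to the innermost cylinder of each group. For suitable lifts, any other member has $\gamma_\nu=\gamma_S$, unless the unit disc lies between the two. In that case $g$ is odd, $\gamma_\nu=\gamma_S\pm\gamma_0$, and $\ell_\nu$ is counted in $\ell^*$. From \textbf{3.4}, \eqref{neck} and \textbf{3.5}(1) we get
\[
\bP=\frac1{2\pi i}\sum_St_SP_S\,m_S+O(D\sqrt T),\qquad 0\leq t_S\leq\frac{CDT}{|P_S|^2},
\]
and $x_S:=\pi\sqrt T/|P_S|\geq1$.

Let $\mathbf q$ be the list of the $P_S$, together with $P(\gamma)$ in case (2). Let $k$ be the rank of the corresponding classes in $H_1(Y_{\hat\ba},\mathbb Q)$. For given $\mathbf q$, the vector $\bP$ lies in the union of at most $C\prod x_S$ balls of radius $CD\sqrt T$. Each ball contains at most $C(D^2T)^{2h-k}$ vectors of $\Lambda^g$ with the given $\mathbf q$ and $P_0$. So the number to be estimated is at most
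\begin{equation}\label{sum}
CD^{2g}T^{2h-k}\sum_{\mathbf q}\prod_Sx_S .
\end{equation}

Any two sets $S$ are nested or disjoint. Among $n$ such sets, at least $(n+1)/2$ have at most one maximal proper subset in the family. Each of these contains a point belonging to no smaller set of the family, so they are independent modulo $2$. Thus \textit{any $n\geq1$ classes $\gamma_S$ have rank at least $(n+1)/2$.}

Order the $x_S$ as $x_1\geq\dots\geq x_n$. Let $1=i_1<\dots<i_r$ be the indices at which the rank of the first classes increases. We have just seen that $i_j\leq2j-2$ for $j\geq2$, and that $n\leq2r-1$. Hence
\[
\prod_Sx_S\leq x_{i_1}\prod_{j\geq2}x_{i_j}^2\leq\prod_{j\geq1}x_{i_j}^{2-1/g}.
\]
The classes on the right are independent, and there are boundedly many possibilities for them. For $\alpha<2$, the sum of $(\sqrt T/|P|)^\alpha$ over the nonzero $P\in\Lambda$ with $|P|\leq\pi\sqrt T$ is $O(T)$. With $\eta=1/2g$ we have $(2-1/g)(1+\eta)<2$, and therefore
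\[
\sum_{\mathbf q}\Big(\prod_Sx_S\Big)^{1+\eta}\leq CT^k .
\]
Together with \eqref{sum}, this proves (1). In case (2) there are at most $C\,\#B\,T^{k-1}$ lists $\mathbf q$, because $\gamma$ is essential. H\"older's inequality then gives (2), with $c=\eta/(1+\eta)$. $\blacksquare$

\head{Definition 4.2.}
\textit{Let $0<\epsilon<1$. A set $\ba$ with $\kappa\leq T$ is $\epsilon$-regular if $|P(\gamma)|\geq\epsilon\sqrt T$ for every essential simple class $\gamma$. For odd $g$ we also require}
\[
|P_0|\geq\epsilon\sqrt{T/\tau}\qquad\textit{and}\qquad\min|a_i|\geq Te^{-\sqrt\tau}.
\]
\textit{We put $n(T)=T^g$ for even $g$, and $n(T)=T^g/\tau$ for odd $g$.}

\head{Proposition 4.3.}
\textit{As $T\to\infty$, at most $(C\epsilon^c+o(1))\,n(T)$ components of the set of spectral curves with $\kappa\leq T$ contain a curve that is not $\epsilon$-regular.}

\head{Proof.}
By \textbf{2.8} it suffices to count the vectors $\bP$. For even $g$ we have $P_0=0$, and we apply \textbf{4.1}(2) to $B=\{P\in\Lambda:|P|<\epsilon\sqrt T\}$.

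Let $g$ be odd, and assume first that $\min|a_i|\geq Te^{-\sqrt\tau}$. Then $|P_0|\leq C\sqrt{T/\tau}$ by \eqref{neck}, and $\ell^*\leq C\sqrt\tau$ by \textbf{3.5}(2). So \textbf{4.1} applies with $D=C$. There are $O(T/\tau)$ possible values of $P_0$, and we use \textbf{4.1}(2) for each of them, with the same $B$. Only $O(1+\epsilon^2T/\tau)$ values have $|P_0|<\epsilon\sqrt{T/\tau}$, and for these we use \textbf{4.1}(1).

Assume now that $\min|a_i|<Te^{-\sqrt\tau}$. By \textbf{3.5}, Lemma \textbf{4.1} applies with $D=C\tau$. The region $Te^{-\sqrt\tau}<|\lambda|<T$ contains an annulus $R$ centred at $0$, of length $\sqrt\tau/g$. Put $\delta=e^{-\sqrt\tau/4g}$. Let $|\omega|=1$, and suppose that $R$ is not split, or that $\Re(\omega H)$ has zero flux through it. Lemmas \textbf{3.2}, \textbf{3.3} and \textbf{3.5}(1) then give
\[
|\Im(\omega\bar P_0)|\leq C\delta^2\sqrt T.
\]

If $R$ is not split, it follows that $|P_0|\leq\delta\sqrt T$ for large $T$. If $R$ is split, its core lifts to an essential simple class $\gamma$, and $|P(\gamma)|\leq C\sqrt T$. By \eqref{flux} we may take $\omega$ parallel to $P(\gamma)$, and we get $|\Im(P(\gamma)\bar P_0)|\leq C\delta^2T$. So in all cases either $|P_0|\leq\delta\sqrt T$, or $P(\gamma)$ lies in a strip of width $C\delta\sqrt T$ determined by $P_0$. By \textbf{4.1}, these curves give at most $C\tau^{2g}\delta^cT^g=o(n(T))$ vectors. $\blacksquare$

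\section{Regular spectral curves of high energy}

In this section we consider sequences in $\mathcal C_g$, and omit the index. Divisors converge with their multiplicities.

\head{Lemma 5.1.}
\begin{enumerate}
\item \textit{Suppose that $r\to\infty$ and $\hat\ba/r\to\xi$. Then $r^{-1/2}H(r\lambda)\to H_\xi$ away from $0$ and $\xi$, and $\kappa/r\to K(\xi)$.}
\item \textit{Suppose that $g$ is odd, $|b|\to\infty$, $0<\rho=o(|b|)$ and $(\ba-b)/\rho\to\xi$. Then $\rho^{-1/2}H(b+\rho\lambda)\to H_\xi$ away from $\xi$, and $P_0^2\sim\pi^2\bar b/\log^2|b|$.}
\item \textit{Suppose moreover, in} (2), \textit{that $\xi$ is reduced and $\rho\to\infty$. Then}
\[
\kappa=\rho K(\xi)+\pi^{-2}|P_0|^2\log|b|+o(\kappa+\rho).
\]
\end{enumerate}
\textit{In} (1) \textit{and} (2) \textit{the convergence is locally uniform, and the rescaled functions have bounded Dirichlet integrals over bounded sets.}

\head{Proof.}
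(1) The bound on the Dirichlet integrals follows from \textbf{2.4} and \textbf{3.2}. The functions are odd and the limiting double cover is connected, so Poincar\'e's inequality bounds them locally away from $0$ and $\xi$. Any limit has finite Dirichlet integral near the finite punctures, and extends harmonically across them. The difference with $1/w$ converges near $p$, by the maximum principle. So the limit is $H_\xi$. The coefficient of $\bar w$ at $p$ gives $\kappa/r\to K(\xi)$.

(2) Apply (1) with $r=|b|$, along any subsequence on which $b/r$ converges. The limit curve is rational. Hence $H=\sqrt{\lambda-b}+o(\sqrt r)$ at distances comparable to $r$ from $0$ and $b$. On a sheet over $1\leq|\lambda|\leq r/2$, the circular mean of $H$ is $\frac{\bar P_0}{\pi i}\log|\lambda|$. Evaluating it at $|\lambda|=r/2$ gives the formula for $P_0$.

By \textbf{3.2} and \textbf{3.3}, we have $\D(H;|\lambda-b|\leq t)=O(t)$ for $\rho\leq t\leq r/2$. As in (1), the functions rescaled by $\rho$ subconverge to an odd harmonic function on $Y_\xi\setminus\{p\}$, with growth $O(|\lambda|^{1/2})$. On the annulus centred at $b$ that joins the two scales, expand $H$ in powers of $\sqrt{\lambda-b}$ and of its conjugate. The two coefficients of degree one are unchanged by rescaling, and they tend to $1$ and $0$. So the limit is $H_\xi$.

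(3) Fix a large $R$, and compute $\pi\kappa=\|\theta\|^2$ over four regions.

a) The disc $|\lambda-b|\leq R\rho$ contributes $\rho\big(\pi K(\xi)+O(1/R)+o(1)\big)$, by (2).

b) The region where $|\lambda|$ and $|\lambda-b|$ are both at least $r/4$ contributes $o(\kappa)$. Indeed, any limit of $\theta/\sqrt\kappa$ at the scale $r$ is a square integrable holomorphic form on a rational curve, hence is zero.

c) On an annulus, the norm of the nonconstant Fourier modes of a holomorphic form is at most a constant times their norm on the two end collars of length $1$. The annulus $R\rho<|\lambda-b|<r/4$ has no constant mode, so it contributes $O(\rho/R)+o(\kappa+\rho)$.

d) On $1<|\lambda|<r/4$ the constant mode contributes $|P_0|^2\log(r/4)/\pi$. The other modes contribute $o(\kappa)$ on the outer collar. They contribute $O(1)$ on the inner one, by \textbf{3.3} applied to $H$ minus its circular mean.

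It remains to let $R\to\infty$. $\blacksquare$

\head{5.2.}
We now define a space $\mathcal P$ of rescaled parameters, and a function $k$ on it.

For \textbf{even} $g$, the space $\mathcal P$ consists of the sets $\xi$ of $g+1$ distinct points, one of which is $0$. We put $\hat\ba=T\xi$ and $k=K(\xi)$.

For \textbf{odd} $g$, it consists of the pairs $(x,\xi)$, where $x\in\C^*$ and $\xi$ is a set of $g$ distinct points with sum zero. We put $\ba=xT\tau+T\xi$ and $k=|x|+K(\xi)$.

Elementary symmetric functions identify $\mathcal P$ with an open subset of $\C^g$. Near a closed cube $\Omega\subset\mathcal P$, choose a locally constant symplectic basis $(\alpha_j)$ of $H_1(Y_\xi,\Z)$. For large $T$ it gives a basis of $H_1(\Sigma,\Z)$, after adding $\gamma_0$ when $g$ is odd. Put
\[
\Phi_T=\Big(\sqrt{\tau/T}\,P_0,\ \big(P(\alpha_j)/\sqrt T\,\big)_j\Big),\qquad
\Phi=\Big(\pi\sqrt{\bar x},\ \Big(\int_{\alpha_j}\theta_\xi\Big)_j\Big),
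\]
omitting the first entry when $g$ is even. These are real analytic maps to $\C^g$, and $\Phi_T$ is a definable family, as in \textbf{2.8}. By \textbf{5.1}, with suitable choices of signs,
\begin{equation}\label{conv}
\Phi_T\to\Phi\quad\text{and}\quad\kappa/T\to k\qquad\text{uniformly on }\Omega.
\end{equation}
By \textbf{2.5}, $\ba$ is a spectral curve exactly when $\Phi_T$ lies in the correspondingly rescaled copy $\Lambda_T$ of $\Lambda^g$. The mesh of $\Lambda_T$ tends to zero, and
\begin{equation}\label{covol}
\frac1{\operatorname{covol}\Lambda_T}=\Big(\frac{|X|}{16\pi^2}\Big)^g\,n(T).
\end{equation}

\head{Proposition 5.3.}
\textit{For every $\epsilon$ there is a compact subset of $\mathcal P$ which contains, for all large $T$, the parameters of all $\epsilon$-regular sets $\ba$.}

\head{Proof.}
Take a sequence of $\epsilon$-regular sets with $T\to\infty$. We must find a subsequence whose parameters converge in $\mathcal P$. We start with two observations.

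\medskip
(i) \textit{No annulus whose length tends to infinity surrounds a nonempty even subset of $\hat\ba$.} This follows from \eqref{neck}.

\medskip
(ii) \textit{Let $\Delta$ be a closed disc containing two of the $a_i$, which is either centred at $0$ or disjoint from the unit disc. Then $\|\theta\|^2_{4\Delta}/T$ stays away from $0$.} Indeed, join the two points by a broken line $J\subset2\Delta\cap\{|\lambda|\geq1\}$ of at most five segments. Then $J^*\subset4\Delta$. If $\|\theta\|_{4\Delta}=o(\sqrt T)$, then by \textbf{3.4} and regularity no essential cylinder meets $J$. The other cylinders do not contribute to periods. So the essential class over $J$ has period $o(\sqrt T)$, again by \textbf{3.4}. This contradicts regularity.

\medskip
Put $r=\max|a_i|$. If $g$ is even, then $r/T$ stays away from $0$, by (ii) and \textbf{2.4}. We put $b=0$ and $\rho=r$.

If $g$ is odd, then $r\to\infty$, and we apply \textbf{5.1}(1) along a subsequence. The maximum principle gives $H=O(\sqrt r)$ on $|\lambda|\leq2r$. On the circle $|\lambda|=\sqrt T$, the mean of $H$ over a sheet has modulus $|P_0|\tau/2\pi\geq\epsilon\sqrt{T\tau}/2\pi$. Hence $T\tau=O(r)$, so $\kappa/r\to0$ and the limit curve is rational. By (i), the limit of $\ba/r$ has no point of even multiplicity. It is therefore supported at a single point. Let $b$ be the barycentre of $\ba$, and put $\rho=\max|a_i-b|$ (or $\rho=1$ if $g=1$). Then \textbf{5.1}(2) applies. By regularity and \eqref{neck}, $|P_0|^2$ is comparable to $T/\tau$, so $|b|$ is comparable to $T\tau$. Thus $x$ stays in a compact subset of $\C^*$. This settles the case $g=1$.

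For $g\geq2$ of either parity, we may assume that $(\hat\ba-b)/\rho\to\xi$. The support of $\xi$ has at least two points, and all multiplicities are odd by (i). As the degree is odd, there are at least three points, so $K(\xi)>0$. Lemma \textbf{5.1} gives $T\geq\kappa\geq\rho\,(K(\xi)-o(1))$, that is, $\rho=O(T)$. On the other hand, $\rho/T$ stays away from $0$, by (ii) and the last assertion of \textbf{5.1}.

Suppose finally that a point of $\xi$ has multiplicity at least $3$. The corresponding points of $\hat\ba$ lie in a disc $\Delta$ as in (ii), of radius $o(\rho)$. This disc is surrounded by an annulus which is not split and has outer radius comparable to $\rho$. By \textbf{3.3}, $\|\theta\|^2_{4\Delta}=o(\rho)=o(T)$, contradicting (ii). So $\xi$ is reduced. $\blacksquare$

\section{The volume of the period map and the Weyl law}

For $h\geq1$ put $N=2h$. Let $V\cong\C^N$ be the space of ordered $(N+1)$-tuples $\xi$ modulo translations, and $V^0$ the subset where the entries are distinct. Let $\Psi(\xi)\in\C^N$ be the period vector of $\theta_\xi$ in a symplectic basis. It is only defined locally, but the density $|\Jac\Psi|$ is defined on all of $V^0$.

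\head{Proposition 6.1.}
\textit{For every $t>0$,}
\[
\int_{V^0\cap\{K\leq t\}}|\Jac\Psi|=\frac{\pi^{2N}t^N}{N!}.
\]

\head{Proof.}
We write $dd^c=i\partial\bar\partial$.

\medskip
a) \textit{The Jacobian.} Let $Q$ be the Hermitian form on $\C^N$ which computes $\langle\ ,\ \rangle$ through Riemann's bilinear relations. Its eigenvalues are $\pm\frac12$. So, for $\Theta=dd^cQ(v,v)=-i\,d\,Q(dv,v)$, the form $\Theta^N/N!$ is Lebesgue measure up to sign.

Let $v(\xi)$ be the period vector of a holomorphic family of holomorphic forms. By the reproducing property, $Q(v,\Psi)$ is holomorphic. Hence $Q(v,\partial\Psi/\partial\xi_j)=0$. At a given point we may take $v=\Psi$. Since $Q(\Psi,\Psi)=\pi K$, we obtain $Q(d\Psi,\Psi)=\pi\bar\partial K$, and thus
\[
\Psi^*\Theta=-\pi\,dd^cK .
\]

Let $\Pi$ be the period matrix of $Y_\xi$, and $\mathbf n$ the vector of the values at $p$ of the normalized holomorphic forms. Then
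\[
K/\pi=\sup_{z\in\C^h}\big(2\Re(z^t\mathbf n)-\bar z^{\,t}(\Im\Pi)z\big)
\]
is a supremum of pluriharmonic functions. The same holds after multiplying $\mathbf n$ by any holomorphic function, so $\chi:=\log K$ is plurisubharmonic. Consequently $|\Jac\Psi|=\pi^N(dd^cK)^N/N!$.

By homogeneity, $dd^c\chi$ descends to $\mathbb P(V^0)$, and
\[
(dd^cK)^N=Ne^{N\chi}\,i\partial\chi\wedge\bar\partial\chi\wedge(dd^c\chi)^{N-1}.
\]
Integrating along the complex lines of $V$, we get
\begin{equation}\label{mass}
\int_{K\leq t}(dd^cK)^N=\pi t^N\int_{\mathbb P(V^0)}(dd^c\chi)^{N-1}.
\end{equation}

\medskip
b) \textit{A lower bound for $K$.} Let $\xi$ have diameter $1$ and least mutual distance $d$. We claim that
\begin{equation}\label{lower}
c/\log(2/d)\leq K(\xi)\leq1 .
\end{equation}
The upper bound follows from \eqref{K}. For the lower bound, set aside two points $\xi',\xi''$ at distance $1$. From the others, remove repeatedly a closest pair $(q_j,q'_j)$, for $j=1,\dots,h-1$, and call $q'_h$ the last point. Put $m_j=\min_{l\geq j}|\lambda-q'_l|$. Since $|q_j-q_j'|\leq|q'_j-q'_l|$ for $l>j$, we have
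\[
|\lambda-q_j|\leq2|\lambda-q'_j|+m_{j+1}\leq3\,|\lambda-q'_j|\,\frac{m_{j+1}}{m_j}.
\]
Consider the holomorphic form $\phi=\prod_{j<h}(\lambda-q_j)\,d\lambda\big/\sqrt{\prod_i(\lambda-\xi_i)}$. The product of the preceding inequalities telescopes, and gives
\[
\Big|\frac\phi{d\lambda}\Big|^2\leq\frac{3^{h-1}}{|\lambda-\xi'|\,|\lambda-\xi''|\,m_1}.
\]
So $\|\phi\|^2\leq C\log(2/d)$, while $|\frac{\phi}{dw}(p)|=2$. Now \eqref{lower} follows from \eqref{K}.

\medskip
c) \textit{The mass.} Fix a Hermitian norm on $V$. Put $\chi_0=\log|\xi|$, and let $\chi_1$ be the average of the functions $\log|\xi_i-\xi_j|$. By \eqref{lower}, $\chi$ extends to a plurisubharmonic function on $V$, and for every $0<\eta<1$
\[
(1-\eta)\chi_0+\eta\chi_1-C_\eta\leq\chi\leq\chi_0+C .
\]
The three functions define cohomologous positive currents on $\mathbb P(V)$, which are smooth on $\mathbb P(V^0)$. For such currents, a less singular one has at least as much Monge--Amp\`ere mass on $\mathbb P(V^0)$ as a more singular one \cite[Theorem 1.16]{B-E-G-Z}. As $\chi_1$ is pluriharmonic on $V^0$, the two outer masses are $((1-\eta)\pi)^{N-1}$ and $\pi^{N-1}$. So the last integral in \eqref{mass} equals $\pi^{N-1}$. $\blacksquare$

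\head{Lemma 6.2.}
\textit{Let $\Omega\subset\mathcal P$ be a closed cube. Consider the spectral curves with $\kappa\leq T$ and with parameters in $\Omega$. As $T\to\infty$, the number of connected components of this set is}
\[
\frac1{\operatorname{covol}\Lambda_T}\Big(\int_{\Omega\cap\{k\leq1\}}|\Jac\Phi|+o(1)\Big).
\]
\textit{All but $o(n(T))$ of them are single points, interior to $\Omega$, at which $\Phi_T$ is a local diffeomorphism.}

\head{Proof.}
We first improve \eqref{conv}. Let $f_T$ be a partial derivative of a real coordinate of $\Phi_T$, and $f$ the corresponding derivative of $\Phi$. Let $Z_f$ be the definable set of points $q$ such that $f_T(q')$ does not tend to $f(q)$ as $(q',T)\to(q,\infty)$.

Suppose that $Z_f$ had an interior point. By the monotonicity and cell decomposition theorems \cite[Ch.~3]{D}, it would contain a ball on which $f_T$ is monotone in $T$ for $T\geq T_0$, with a continuous limit in $[-\infty,\infty]$. By Dini's theorem the convergence would be locally uniform there. By \eqref{conv} and the mean value theorem the limit would be $f$, a contradiction. So the closure of $Z_f$ has measure zero.

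Let $Z\subset\Omega$ be the union of these closures, of $\partial\Omega$, of $\{k=1\}$ and of the critical set of $\Phi$. The set $\{k=1\}$ has measure zero, because $k$ is homogeneous. With Sard's theorem, we see that the compact set $\Phi(Z)$ has measure zero.

Given $\eta>0$, subdivide $\Omega$ into small cubes. If they are small enough and $T$ is large, those that meet $Z$ are mapped by $\Phi_T$ into a fixed finite union of boxes of volume less than $\eta$. These boxes contain at most $2\eta/\operatorname{covol}\Lambda_T$ points of $\Lambda_T$. By uniform finiteness, each of these points accounts for a number of components bounded independently of $\eta$ and $T$.

Near the other cubes, $\Phi_T\to\Phi$ in the $C^1$ topology. After subdividing again, $\Phi$ and $\Phi_T$ are diffeomorphisms near each of them, and $\kappa/T-1$ has there the constant sign of $k-1$. The number of points of $\Lambda_T$ in the image of such a cube $\Omega'$ is asymptotic to $\int_{\Omega'}|\Jac\Phi|/\operatorname{covol}\Lambda_T$. We conclude by letting $\eta\to0$. $\blacksquare$

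\head{Theorem 6.3.}
\textit{For every flat torus $X$ and every $g\geq1$, as $A\to\infty$,}
\[
N_g(X,A)\sim\frac{(A/16)^g}{(g!)^2}\times
\begin{cases}1&\textit{if $g$ is even,}\\[1mm] \dfrac{\pi}{2\log A}&\textit{if $g$ is odd.}\end{cases}
\]
\textit{All but $o\big(N_g(X,A)\big)$ of the components are single curves.}

\head{Proof.}
By \textbf{2.5} we must count the spectral curves with $\kappa\leq T=A/|X|$. Put $\mathcal V=\int_{\mathcal P\cap\{k\leq1\}}|\Jac\Phi|$.

For even $g$ we have $N=g$ and $\mathcal P=V^0/\mathfrak S_g$. So \textbf{6.1} gives $\mathcal V=\pi^{2g}/(g!)^2$.

For odd $g$ we have $N=g-1$ and $\mathcal P=\C^*\times V^0/\mathfrak S_g$, where $V^0$ is a point if $g=1$. The map $x\mapsto\pi\sqrt{\bar x}$ has Jacobian of modulus $\pi^2/4|x|$. Hence
\[
\mathcal V=\int_0^1\frac{\pi^3}{2}\cdot\frac{\pi^{2N}(1-t)^N}{N!\,g!}\,dt=\frac\pi2\cdot\frac{\pi^{2g}}{(g!)^2}.
\]

Any compact subset of $\mathcal P$ is covered by finitely many cubes with disjoint interiors. Exhausting $\mathcal P$ and applying \textbf{6.2}, we find at least $(\mathcal V-o(1))/\operatorname{covol}\Lambda_T$ isolated spectral curves. On the other hand, \textbf{4.3}, \textbf{5.3} and \textbf{6.2} show that, for every $\epsilon$, the number of all components is at most $(\mathcal V+C\epsilon^c+o(1))/\operatorname{covol}\Lambda_T$. Both numbers are therefore asymptotic to $\mathcal V/\operatorname{covol}\Lambda_T$. The theorem follows from \eqref{covol}, since $\tau\sim\log A$. $\blacksquare$

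\head{Corollary 6.4.}
\begin{enumerate}
\item \textit{Every flat torus carries infinitely many $g$-dimensional tori of solutions of} (ShG), \textit{for every $g\geq1$. The number of spectral curves of energy at most $A$ grows faster than any power of $A$.}
\item \textit{Let $g\geq2$ and $\eta>0$. As $A\to\infty$, all but a vanishing proportion of the curves counted in} \textbf{6.3} \textit{have the following property. There is a smooth hyperelliptic tangential cover $Y_{\xi}\to X$ as in} \textbf{2.6}, \textit{of genus $h$, such that $\xi$ lies within distance $\eta A$ of $\hat\ba$, and $\theta_\xi$ has the same periods as $\theta$ on the cycles $\alpha_j$. Its degree $n$ satisfies}
\[
\Big|E-16\pi n-\frac{|X|}{\pi^2}\,|P_0|^2\log A\Big|\leq\eta A .
\]
\end{enumerate}

\head{Proof.}
Part (1) follows from \textbf{6.3} and \textbf{2.2}(2).

For (2), all but an arbitrarily small proportion of the curves have their parameters $q$ in finitely many cubes, near each of which $\Phi$ is a diffeomorphism. There $q'=\Phi^{-1}(\Phi_T(q))$ is defined for large $T$, and $q'-q\to0$ uniformly. Let $\xi'$ be the configuration in $q'$. As $\Phi(q')\in\Lambda_T$, the periods of $\theta_{T\xi'}$ lie in $\Lambda$. We take for $\xi$ the appropriate translate of $T\xi'$, and apply \textbf{2.6}. The estimate for the degree follows from \eqref{conv}. $\blacksquare$

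\head{Remark 6.5.}
\begin{enumerate}
\item Summing the leading terms of \textbf{6.3} over $g$ suggests that the total number of spectral curves of energy at most $A$ is $\exp\big((\frac12+o(1))\sqrt A\,\big)$. Our estimates are not uniform in $g$, and we do not prove this.
\item We have counted solutions of (ShG), that is, doubly periodic metrics of constant mean curvature surfaces. For the surface itself to close up, further conditions must hold at points of the unit circle \cite{B}. These are not imposed here.
\end{enumerate}

\end{document}
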